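\documentclass[conference,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}
\title{A Short Proof of State Evolution for\\ Bayes-Optimal Convolutional AMP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi showed that convolutional approximate message-passing (CAMP) has
asymptotically Gaussian errors for right-orthogonally invariant sensing
matrices, derived its state evolution (SE) equations, and identified their
limit with the Bayes-optimal fixed point. This paper proves the three results
directly, without quoting any SE theorem. Gaussianity follows from
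Gram--Schmidt orthogonalization and a compactness argument that inverts no
Gram matrix. The SE equations follow from two partial-fraction identities.
The fixed point follows from two second moments of a stationary equation, and
one hypothesis of the original theorem turns out to be unnecessary.
\end{abstract}

\section{Introduction}
\subsection{Motivation \& Contributions}
Consider the recovery of a signal $\bv{x}\in\mathbb{R}^{N}$ from
\begin{equation}
\bv{y}=\bv{A}\bv{x}+\bv{w}\in\mathbb{R}^{M}.
\end{equation}
The entries of $\bv{x}$ are the first $N$ terms of an i.i.d.\ sequence
distributed as $X$, with $\E[X]=0$ and $\E[X^{2}]=1$. The noise is
$\bv{w}\sim\mathcal{N}(\bv{0},\sigma^{2}\bv{I}_{M})$ with $\sigma^{2}>0$, and
$\bv{A},\bv{x},\bv{w}$ are independent. Large-system limits are taken with
$\delta=M/N$ and the number of iterations fixed.

CAMP~\cite{CAMP,ISIT} extends approximate message-passing (AMP)~\cite{DMM} to
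right-orthogonally invariant $\bv{A}$ by giving the Onsager term a memory.
Its theory consists of Theorems~1--3 of~\cite{ISIT}: asymptotic Gaussianity,
the SE equations, and the Bayes-optimality of their limit. The first two are
proved in the journal version~\cite{Long}, which establishes SE for a general
long-memory error model and then specializes it to CAMP. The third is obtained
by passing to the limit in a two-dimensional convolution and expanding its
Z-transform.

We prove the three theorems, under the same numbers, as follows.
\begin{enumerate}
\item A weighted shift solves the linear part of CAMP in closed form. The
condition on the tap coefficients becomes the single identity~(\ref{tap}).
Partial fractions turn this identity into the SE equations.
\item We expand the iterates in their own Gram--Schmidt basis. The
coefficients are bounded, so they converge along subsequences, and every
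limit has the same covariance. No pseudo-inverse, eigenvalue bound for Gram
matrices, or perturbation argument is needed.
\item Convergence of the SE is the Cauchy criterion in $L^{2}$. We therefore
take the limit of the iteration itself, instead of the limit of the SE
equations.
\end{enumerate}
The main text is a complete proof under the customary regularity conventions.
The two appendices serve only to dispense with those conventions.

\subsection{Related Works}
Conditioning on past iterates is due to Bolthausen~\cite{Bolthausen} and
Bayati and Montanari~\cite{BM}. It was adapted to Haar matrices
in~\cite{VAMP,EP}, and to long memory in~\cite{Unified,Fan}. The pairing of a
divergence-free denoiser with a trace-free linear step comes from orthogonal
AMP (OAMP)~\cite{OAMP,Unified}. Closest to our algebra, Liu and
Ma~\cite{LiuMa}, following~\cite{DSL}, derive Onsager terms by reduction to
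long-memory OAMP, whose SE they use as an input. Generating functions are
already the tool of~\cite{CAMP,Long}. Here they act on the iterates
themselves.

The idea of Lemma~\ref{lem} is known. Revealing a Haar matrix along an
adaptive orthonormal basis is Lu's Householder dice~\cite{Lu}, used for SE and
related dynamics in~\cite{Cakmak,CakmakOpper}. Completing the revealed vectors
to exactly Gaussian ones appears, for Gaussian matrices, in Li and
Wei~\cite{LiWei} and Reeves~\cite{Reeves}. We include the short proof. What
this paper adds is the induction built on that lemma and the derivations of
Theorems~\ref{th2} and~\ref{th3}.

\section{Convolutional Approximate Message-Passing}
Write $\ip{\bv{a}}$ for the average of the entries of
$\bv{a}\in\mathbb{R}^{N}$. Inner products and norms are normalized:
$\ip{\bv{a},\bv{b}}=N^{-1}\bv{a}^{\T}\bv{b}$ and
$\|\bv{a}\|^{2}=\ip{\bv{a},\bv{a}}$. Scalar functions and products of vectors
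act entrywise. Starting from $\bv{x}_{0}=\bv{0}$, CAMP iterates
\begin{align}
\bv{z}_{t}&=\bv{y}-\bv{A}\bv{x}_{t}+\sum_{\tau=0}^{t-1}\xi_{\tau}^{(t-1)}
(\theta_{t-\tau}\bv{A}\bv{A}^{\T}-g_{t-\tau}\bv{I}_{M})\bv{z}_{\tau},
\label{z}\\
\bv{x}_{t+1}&=f_{t}(\bv{x}_{t}+\bv{A}^{\T}\bv{z}_{t}),\qquad
\xi_{t}=\ip{f_{t}'(\bv{x}_{t}+\bv{A}^{\T}\bv{z}_{t})}.
\end{align}
Here $\xi_{\tau}^{(t)}=\xi_{\tau}\cdots\xi_{t}$, and an empty product is $1$.
Each denoiser $f_{t}$ is Lipschitz, and $f_{t}'$ is a bounded Borel version of
its derivative.

\begin{assumption}\label{as1}
In the singular-value decomposition $\bv{A}=\bv{U}\bv{\Sigma}\bv{V}^{\T}$,
the factor $\bv{V}$ is Haar-distributed and independent of
$\bv{U}\bv{\Sigma}$. The vector $\bv{\lambda}$ of eigenvalues of
$\bv{W}=\bv{A}^{\T}\bv{A}$ satisfies $\ip{\bv{\lambda}^{k}}\to\E[\Lambda^{k}]$
almost surely for all $k$, where $\Lambda\geq0$ is a bounded random variable
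with $\E[\Lambda]=1$.
\end{assumption}

This is the assumption of~\cite{ISIT}, with convergence understood in the
sense of moments. Weak convergence alone would not do, because one eigenvalue
of order $N^{3/4}$ makes $\|\bv{A}^{\T}\bv{y}\|$ diverge.

\begin{assumption}\label{as2}
At least one of the following holds.
\begin{itemize}
\item[(a)] $\limsup_{N}\max_{i}\lambda_{i}<\infty$ almost surely, and each
$f_{t}'$ is continuous at Lebesgue-almost every point.
\item[(b)] $\Lambda$ is not constant, and no $f_{t}$ is affine.
\end{itemize}
\end{assumption}

The conference paper~\cite{ISIT} leaves such conditions implicit. Case~(a) is
the customary convention and allows arbitrarily degenerate iterations.
Case~(b) requires no extra regularity. It is a non-degeneracy condition, which
plays the role of the nonlinearity assumption in~\cite[Assumption~4]{Long}.
We make no claim when both cases fail.

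We now solve the linear part of the iteration. Let
$G(s)=\sum_{t}g_{t}s^{t}$ and $\Theta(s)=\sum_{t}\theta_{t}s^{t}$ be formal
power series with $g_{0}=\theta_{0}=1$. Our $s$ is the $z^{-1}$
of~\cite{ISIT}. Put
\begin{equation}\label{series}
\alpha=(1-s)G,\qquad \beta=1-(1-s)\Theta,\qquad L=\alpha+\beta\lambda,\qquad
K=\frac{G-\Theta\lambda}{L}=\frac{1-\lambda/L}{1-s}.
\end{equation}
Since $L(0,\lambda)=1$, both $1/L$ and $K$ are power series in $s$ whose
coefficients are polynomials in $\lambda$.

Define the weighted shift $S$ on sequences by $(Sv)_{0}=0$ and
$(Sv)_{t}=\xi_{t-1}v_{t-1}$. A series $F=\sum_{\tau}c_{\tau}s^{\tau}$ acts by
\begin{equation}\label{action}
(F(S)v)_{t}=\sum_{\tau=0}^{t}c_{\tau}\,\xi_{t-\tau}^{(t-1)}v_{t-\tau},
\end{equation}
and this action respects sums and products of series. Let $\one$ be the
all-ones sequence, and define the errors
\begin{equation}
\bv{d}_{t}=\bv{x}_{t}-\bv{x},\qquad
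\bv{h}_{t}=\bv{d}_{t}+\bv{A}^{\T}\bv{z}_{t},\qquad
\tilde{\bv{d}}=\bv{d}-S\bv{h}.
\end{equation}
Multiplying (\ref{z}) by $\bv{A}^{\T}$ gives
$(G(S)-\Theta(S)\bv{W})(\bv{h}-\bv{d})+\bv{W}\bv{h}=\one\,\bv{A}^{\T}\bv{w}$.
Substituting $\bv{h}-\bv{d}=(1-S)\bv{h}-\tilde{\bv{d}}$ gives
$L(S,\bv{W})\bv{h}=(G(S)-\Theta(S)\bv{W})\tilde{\bv{d}}
+\one\,\bv{A}^{\T}\bv{w}$.

A hat on a vector denotes multiplication by $\bv{V}^{\T}$, and we set
$\bv{b}_{t}=\bv{V}^{\T}\tilde{\bv{d}}_{t}$. We have
$\bv{V}^{\T}\bv{A}^{\T}\bv{w}=\sqrt{\bv{\lambda}}\,\bv{\omega}$, where
$\bv{\omega}\sim\mathcal{N}(\bv{0},\sigma^{2}\bv{I}_{N})$ is
$\bv{U}^{\T}\bv{w}$, truncated or padded with independent entries. Thus CAMP is
exactly the recursion
\begin{equation}\label{error}
\hat{\bv{h}}=K(S,\bv{\lambda})\bv{b}
+\bigl(L(S,\bv{\lambda})^{-1}\one\bigr)\sqrt{\bv{\lambda}}\,\bv{\omega},
\qquad
\tilde{\bv{d}}_{t+1}=f_{t}(\bv{x}+\bv{h}_{t})-\bv{x}-\xi_{t}\bv{h}_{t},
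\qquad \tilde{\bv{d}}_{0}=-\bv{x}.
\end{equation}

\section{Design}
\subsection{Asymptotic Gaussianity}
Let $\eta(\kappa)=\E[(1+\kappa\Lambda)^{-1}]$. The condition imposed on the
tap coefficients in~\cite{ISIT} is $\eta(\beta/\alpha)=1-\beta$. Since
$\eta(\beta/\alpha)=\E[\alpha/L]=1-\beta\,\E[\Lambda/L]$, cancelling $\beta$
turns it into
\begin{equation}\label{tap}
\E\left[\frac{\Lambda}{L(s,\Lambda)}\right]=1,\qquad
\text{or equivalently}\qquad \E[K(s,\Lambda)]=0.
\end{equation}
The cancellation fails only if $\beta=0$, i.e., if $\theta_{t}=1$ for all $t$.
In that case the original condition says nothing about $G$, and it has to be
read as (\ref{tap}). We assume (\ref{tap}) from now on.

The limit of (\ref{error}) is the following scalar recursion. Let
$\Omega\sim\mathcal{N}(0,\sigma^{2})$ be independent of $\Lambda$. Let $H$ and
$B$ be centered Gaussian sequences, with $H$ independent of $X$ and $B$
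independent of $(\Lambda,\Omega)$. Let $\bar{S}$ be the shift with weights
$\bar{\xi}_{t}=\E[f_{t}'(X+H_{t})]$, and set
\begin{gather}
D_{0}=-X,\qquad D_{t+1}=f_{t}(X+H_{t})-X,\qquad \tilde{D}=D-\bar{S}H,\\
\hat{H}=K(\bar{S},\Lambda)B+n\sqrt{\Lambda}\,\Omega,\qquad
n=L(\bar{S},\Lambda)^{-1}\one,\label{Hhat}\\
\E[B_{t'}B_{t}]=\E[\tilde{D}_{t'}\tilde{D}_{t}],\qquad
a_{t',t}:=\E[H_{t'}H_{t}]=\E[\hat{H}_{t'}\hat{H}_{t}],\qquad
d_{t',t}:=\E[D_{t'}D_{t}].\label{cov}
\end{gather}
These relations determine the laws recursively, in the order
$\tilde{D}_{t},B_{t},\hat{H}_{t},H_{t}$. By (\ref{tap}) we have
$\E[\Lambda n_{t}]=1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{positive}
a_{t,t}\geq\sigma^{2}\E[\Lambda n_{t}^{2}]\geq\sigma^{2}.
\end{equation}
In particular, $X+H_{t}$ has a density and $\bar{\xi}_{t}$ is well defined.

The recursion has two orthogonality properties. Suppose that $(\Psi,H)$ is
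centered Gaussian and independent of $X$, and that $(\Phi,B)$ is centered
Gaussian and independent of $(\Lambda,\Omega)$. Then
\begin{equation}\label{orth}
\E[\Psi\tilde{D}_{t}]=0,\qquad \E[\Phi\hat{H}_{t}]=0.
\end{equation}
The first is Stein's identity
$\E[\Psi f_{t}(X+H_{t})]=\bar{\xi}_{t}\E[\Psi H_{t}]$. The second is
$\E[K]=0$.

\begin{theorem}\label{th1}
Suppose that Assumptions~\ref{as1} and~\ref{as2} and condition (\ref{tap})
hold. Then, almost surely, $\xi_{t}\to\bar{\xi}_{t}$ for all $t$, and
\begin{equation}\label{gauss}
\ip{\varphi(\bv{x},\bv{h}_{0},\ldots,\bv{h}_{T})}\to
\E[\varphi(X,H_{0},\ldots,H_{T})]
\end{equation}
for every $T$ and every continuous $\varphi$ of at most quadratic growth. In
particular, $\ip{\bv{h}_{t'},\bv{h}_{t}}\to a_{t',t}$ and
$\ip{\bv{d}_{t'},\bv{d}_{t}}\to d_{t',t}$.
\end{theorem}

Write $\bv{a}\approx\bv{b}$ if $\|\bv{a}-\bv{b}\|\to0$. Apply Gram--Schmidt
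orthonormalization to
$\tilde{\bv{d}}_{0},\bv{h}_{0},\ldots,\tilde{\bv{d}}_{T},\bv{h}_{T}$, and call
the result $\bv{u}_{0},\bv{v}_{0},\ldots,\bv{u}_{T},\bv{v}_{T}$. If a residual
vanishes, use in its place the first standard basis vector outside the current
span. For $\bv{v}_{t}$, make this choice in the hatted coordinates.

\begin{lemma}\label{lem}
On an enlarged probability space there are independent
$\mathcal{N}(\bv{0},\bv{I}_{N})$ vectors
$\bv{\phi}_{0},\bv{\psi}_{0},\ldots,\bv{\phi}_{T},\bv{\psi}_{T}$, independent
of $(\bv{x},\bv{\lambda},\bv{\omega})$, such that
$\hat{\bv{u}}_{t}\approx\bv{\phi}_{t}$ and $\bv{v}_{t}\approx\bv{\psi}_{t}$
almost surely.
\end{lemma}
\begin{IEEEproof}
Condition on $(\bv{x},\bv{\lambda},\bv{\omega})$, and reveal
$\hat{\bv{u}}_{0},\bv{v}_{0},\hat{\bv{u}}_{1},\bv{v}_{1},\ldots$ in this
order. By (\ref{error}), $\bv{u}_{t}$ is known before $\hat{\bv{u}}_{t}$ is
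revealed, and $\hat{\bv{v}}_{t}$ is known before $\bv{v}_{t}$ is revealed. We
claim that $\bv{V}$ remains uniform on the orthogonal matrices consistent with
what has been revealed.

Suppose that this holds when $k$ pairs $\bv{o}_{j}=\bv{V}\hat{\bv{o}}_{j}$ are
known and $\bv{v}_{t}=\bv{V}\hat{\bv{v}}_{t}$ comes next. The law of $\bv{V}$
is invariant under left multiplication by orthogonal maps fixing all
$\bv{o}_{j}$. Hence $\bv{v}_{t}$ is uniform on the unit sphere of their
orthogonal complement. The law is also invariant under right multiplication by
orthogonal maps fixing all $\hat{\bv{o}}_{j}$ and $\hat{\bv{v}}_{t}$. These
maps preserve $\bv{v}_{t}$ and act transitively on the matrices consistent
with all $k+1$ pairs, so the claim persists.

Draw $\zeta_{j}\sim\mathcal{N}(0,1)$ and $\chi>0$ with
$N\chi^{2}\sim\chi^{2}_{N-k}$, independently of everything else. Given the
past, the vector
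\begin{equation}\label{complete}
\bv{\psi}_{t}=\chi\bv{v}_{t}+N^{-1/2}\sum_{j=1}^{k}\zeta_{j}\bv{o}_{j}
\end{equation}
is standard Gaussian. By the Borel--Cantelli lemma, $\chi\to1$ and
$N^{-1/2}\zeta_{j}\to0$ almost surely. The step that reveals
$\hat{\bv{u}}_{t}$ and defines $\bv{\phi}_{t}$ is identical, with
$\bv{V}^{\T}$ in place of $\bv{V}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th1}]
Let $\Phi_{t},\Psi_{t}$ be independent standard Gaussian variables,
independent of $(X,\Lambda,\Omega)$. Almost surely, the empirical laws of the
rows of $(\bv{x},\bv{\psi}_{0},\ldots,\bv{\psi}_{T})$ and of
$(\bv{\lambda},\bv{\omega},\bv{\phi}_{0},\ldots,\bv{\phi}_{T})$ converge weakly
to the laws of $(X,\Psi_{0},\ldots,\Psi_{T})$ and
$(\Lambda,\Omega,\Phi_{0},\ldots,\Phi_{T})$. This follows from Hoeffding's
inequality, given $\bv{x}$ or $\bv{\lambda}$, and the Borel--Cantelli lemma.
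Moreover $\|\bv{x}\|\to1$, and every empirical moment of each of the other
vectors converges. By uniform integrability, row averages converge for all
continuous functions of quadratic growth in the first family, and of
polynomial growth in the second.

Fix a sample point at which these limits and Lemma~\ref{lem} hold. The rest of
the proof is deterministic. It suffices to show that every subsequence of $N$
has a further subsequence along which the conclusions hold. If $Y$ is a
function of either family of scalar variables, let $[Y]$ be the vector obtained
by evaluating that function on the rows. By induction on $t$, we realize
$B_{t}$ as a linear combination of $\Phi_{0},\ldots,\Phi_{t}$ and $H_{t}$ as a
linear combination of $\Psi_{0},\ldots,\Psi_{t}$, in such a way that
\begin{equation}
\tilde{\bv{d}}_{t}\approx[\tilde{D}_{t}],\qquad
\bv{b}_{t}\approx[B_{t}],\qquad
\hat{\bv{h}}_{t}\approx[\hat{H}_{t}],\qquad
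\bv{h}_{t}\approx[H_{t}],\qquad \xi_{t}\to\bar{\xi}_{t}.
\end{equation}
We treat case~(a) of Assumption~\ref{as2}. It is used only at the two places
marked $(\dagger)$, and Appendix~\ref{appA} supplies both in case~(b).

The first relation is trivial for $t=0$. For $t>0$ it follows from the previous
step, because $f_{t-1}$ is Lipschitz. By (\ref{orth}),
$\ip{\bv{v}_{\tau},\tilde{\bv{d}}_{t}}\to\E[\Psi_{\tau}\tilde{D}_{t}]=0$.
The Gram--Schmidt expansion of $\tilde{\bv{d}}_{t}$ therefore reduces to
\begin{equation}
\tilde{\bv{d}}_{t}\approx\sum_{\tau\leq t}
\ip{\bv{u}_{\tau},\tilde{\bv{d}}_{t}}\,\bv{u}_{\tau}.
\end{equation}
The coefficients are bounded, so they have limits $c_{\tau}$ along a
subsequence. Applying $\bv{V}^{\T}$ gives $\bv{b}_{t}\approx[B_{t}]$ with
$B_{t}=\sum_{\tau}c_{\tau}\Phi_{\tau}$. This $B_{t}$ has the covariances
required in (\ref{cov}), since
$\ip{\bv{b}_{t'},\bv{b}_{t}}=\ip{\tilde{\bv{d}}_{t'},\tilde{\bv{d}}_{t}}$.

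As the eigenvalues are bounded $(\dagger)$, equation (\ref{error}) now gives
$\hat{\bv{h}}_{t}\approx[\hat{H}_{t}]$. By (\ref{orth}),
$\ip{\bv{u}_{\tau},\bv{h}_{t}}=\ip{\hat{\bv{u}}_{\tau},\hat{\bv{h}}_{t}}
\to\E[\Phi_{\tau}\hat{H}_{t}]=0$. Hence
$\bv{h}_{t}\approx\sum_{\tau\leq t}\ip{\bv{v}_{\tau},\bv{h}_{t}}\,\bv{v}_{\tau}$.
Along a further subsequence these coefficients converge as well, and
$\bv{h}_{t}\approx[H_{t}]$ for a linear combination $H_{t}$ of the
$\Psi_{\tau}$. It has the required covariances, since
$\ip{\bv{h}_{t'},\bv{h}_{t}}=\ip{\hat{\bv{h}}_{t'},\hat{\bv{h}}_{t}}$.

The empirical law of $\bv{x}+\bv{h}_{t}$ thus converges weakly to the law of
$X+H_{t}$, which has a density. As $f_{t}'$ is bounded and almost everywhere
continuous $(\dagger)$, we get $\xi_{t}\to\bar{\xi}_{t}$. This closes the
induction.

Finally, the relations $\bv{h}_{t}\approx[H_{t}]$ show that the empirical law
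of $(\bv{x},\bv{h}_{0},\ldots,\bv{h}_{T})$ converges weakly, together with its
second moments. This is (\ref{gauss}).
\end{IEEEproof}

In~\cite{ISIT}, $a_{t',t}$ is written as the limit of
$\E\ip{\bv{h}_{t'},\bv{h}_{t}}$. This agrees with the almost sure limit whenever
the $\|\bv{h}_{t}\|^{2}$ are uniformly integrable. It suffices that each moment
of $\max_{i}\lambda_{i}$ be bounded in $N$, because (\ref{error}) bounds
$\|\bv{h}_{t}\|$ by a polynomial in $\max_{i}\lambda_{i}$ times the independent
factor $1+\|\bv{x}\|+\|\bv{\omega}\|$.

\subsection{State Evolution}
It remains to eliminate $\Lambda$ from (\ref{cov}). Write $G=P/Q$ and
$R=Q\Theta$, with coefficients $p_{t},q_{t},r_{t}$ and $p_{0}=q_{0}=1$.
Coefficients with negative indices are zero. As in~\cite{ISIT}, let
$c_{\tau+i}*e_{\tau+j}=\sum_{k=0}^{\tau}c_{k+i}e_{\tau-k+j}$, and define
\begin{align}
\mathfrak{D}_{\tau',\tau}={}&(p_{\tau'+\tau}-p_{\tau'+\tau+1})*q_{\tau}
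+(p_{\tau}-p_{\tau-1})*q_{\tau'+\tau+1}\nonumber\\
&+(p_{\tau-1}-p_{\tau})*r_{\tau'+\tau+1}
+(r_{\tau}-r_{\tau-1})*p_{\tau'+\tau+1}\nonumber\\
&+p_{\tau}*(r_{\tau'+\tau}-\delta_{\tau',0}r_{\tau})
-r_{\tau}*(p_{\tau'+\tau}-\delta_{\tau',0}p_{\tau}),\label{Dfrak}\\
\mathfrak{C}_{\tau',\tau}={}&p_{\tau}*r_{\tau'+\tau+1}
-r_{\tau}*p_{\tau'+\tau+1},\\
\mathfrak{N}_{\tau',\tau}={}&\sum_{i=0}^{\tau'}\sum_{j=0}^{\tau}q_{i}q_{j}
(\theta_{\tau'+\tau-i-j}-\theta_{\tau'+\tau-i-j+1}).
\end{align}

\begin{theorem}\label{th2}
Under the hypotheses of Theorem~\ref{th1}, for all $t',t\geq0$,
\begin{equation}\label{SE}
\sum_{\tau'=0}^{t'}\sum_{\tau=0}^{t}
\bar{\xi}_{t'-\tau'}^{(t'-1)}\bar{\xi}_{t-\tau}^{(t-1)}
\left\{\mathfrak{D}_{\tau',\tau}a_{t'-\tau',t-\tau}
-\mathfrak{C}_{\tau',\tau}d_{t'-\tau',t-\tau}
-\sigma^{2}\mathfrak{N}_{\tau',\tau}\right\}=0.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $s_{1}$ and $s_{2}$ act on an array as $\bar{S}$ acts on its first and
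second index, respectively, and let $\one$ be the all-ones array. For a series
$F$, write $F_{i}=F(s_{i})$ and $\Delta_{F}=(F_{1}-F_{2})/(s_{1}-s_{2})$.

Since $D=\tilde{D}+\bar{S}H$, (\ref{orth}) shows that the covariance array of
$B$ is $d-s_{1}s_{2}a$. Hence (\ref{Hhat}) gives
\begin{equation}\label{SE0}
a=\E[K_{1}K_{2}]\,(d-s_{1}s_{2}a)
+\sigma^{2}\,\E\left[\frac{\Lambda}{L_{1}L_{2}}\right]\one.
\end{equation}
Put $J=(\beta_{1}\alpha_{2}-\alpha_{1}\beta_{2})/(s_{1}-s_{2})$ and
$C=(\Theta_{1}G_{2}-G_{1}\Theta_{2})/(s_{1}-s_{2})$, which are power series.
Because $L$ is affine in $\Lambda$,
\begin{equation}
(s_{1}-s_{2})J=\beta_{1}L_{2}-\beta_{2}L_{1},\qquad
(s_{1}-s_{2})J\Lambda=\alpha_{2}L_{1}-\alpha_{1}L_{2}.
\end{equation}
Multiply both identities by $\Lambda/(L_{1}L_{2})$, take expectations, and use
(\ref{tap}):
\begin{equation}
J\,\E\left[\frac{\Lambda}{L_{1}L_{2}}\right]=\Delta_{\beta},\qquad
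J\,\E\left[\frac{\Lambda^{2}}{L_{1}L_{2}}\right]=-\Delta_{\alpha}.
\end{equation}
By (\ref{series}) and (\ref{tap}),
$(1-s_{1})(1-s_{2})\E[K_{1}K_{2}]=\E[\Lambda^{2}/(L_{1}L_{2})]-1$. Also,
\begin{equation}
-\Delta_{\alpha}-J
=\frac{\alpha_{2}(1-\beta_{1})-\alpha_{1}(1-\beta_{2})}{s_{1}-s_{2}}
=(1-s_{1})(1-s_{2})C.
\end{equation}
Therefore $J\,\E[K_{1}K_{2}]=C$, and applying $J$ to (\ref{SE0}) yields
\begin{equation}\label{SE1}
\{(s_{1}+s_{2}-1)C-\Delta_{\alpha}\}\,a=C\,d+\sigma^{2}\Delta_{\beta}\one.
\end{equation}

Equation (\ref{SE}) is (\ref{SE1}) multiplied by $Q_{1}Q_{2}$. To check this,
note that if $E$ and $F$ have coefficients $e_{t}$ and $c_{t}$, then the
coefficient of $s_{1}^{\tau'}s_{2}^{\tau}$ in $E_{2}\Delta_{F}$ is
$e_{\tau}*c_{\tau'+\tau+1}$. Thus $Q_{1}Q_{2}\Delta_{\beta}$ generates
$\mathfrak{N}$, and $Q_{1}Q_{2}C=P_{2}\Delta_{R}-R_{2}\Delta_{P}$ generates
$\mathfrak{C}$. The three lines of (\ref{Dfrak}) are generated, in order, by
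\begin{equation*}
-Q_{2}\Delta_{(1-s)P}+(1-s_{2})P_{2}\Delta_{Q}=-Q_{1}Q_{2}\Delta_{\alpha},
\qquad (s_{2}-1)Q_{1}Q_{2}C,\qquad s_{1}Q_{1}Q_{2}C.
\end{equation*}
\end{IEEEproof}

For example, AMP has $\Theta=1$ and $G=1-s/\delta$. Then $C=1/\delta$, and
(\ref{SE1}) becomes the familiar $a_{t',t}=\sigma^{2}+d_{t',t}/\delta$.

Now let $f_{t}$ be the Bayes-optimal denoiser, that is, the posterior mean of
$X$ given $X+H_{t}$. Let $\mmse(a)$ be the minimum mean-square error for $X$ in
Gaussian noise of variance $a>0$. It is continuous in $a$, and
$0<\mmse(a)\leq a/(1+a)$~\cite{GWSV}. The R-transform $\mathcal{R}$ of
$\Lambda$ is given on the negative axis by~\cite[Eq.~(2.74)]{TV}
\begin{equation}\label{Rtr}
\eta(\kappa)=\frac{1}{1+\kappa\,\mathcal{R}(-\kappa\eta(\kappa))},
\qquad\kappa>0.
\end{equation}

\begin{theorem}\label{th3}
In the setting of Theorem~\ref{th1}, use the Bayes-optimal denoisers, and
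suppose that $a_{t',t}\to a_{*}$ and $d_{t',t}\to d_{*}$ as $t',t\to\infty$.
If $\xi=d_{*}/a_{*}$ lies inside the disc of convergence of $\Theta$ and
$\Theta(\xi)=1$, then
\begin{equation}\label{FP}
a_{*}=\frac{\sigma^{2}}{\mathcal{R}(-d_{*}/\sigma^{2})},\qquad
d_{*}=\mmse(a_{*}).
\end{equation}
\end{theorem}
\begin{IEEEproof}
The second equation follows from $d_{t+1,t+1}=\mmse(a_{t,t})$ and
(\ref{positive}). It shows that $0<\xi<1$. The error $D_{t+1}$ is orthogonal to
$D_{t+1}-H_{t}$, which is a function of $X+H_{t}$. Hence
$d_{t+1,t+1}=\E[D_{t+1}H_{t}]=\bar{\xi}_{t}a_{t,t}$ by (\ref{orth}), so
$0<\bar{\xi}_{t}\to\xi$.

The covariance arrays of $\hat{H}$ and $B$ converge, so both sequences are
Cauchy in $L^{2}$. Put $Z=(1-\bar{S})\hat{H}-B$, and mark $L^{2}$ limits with a
star. The limit $B_{*}$ is independent of $(\Lambda,\Omega)$, and it is
orthogonal to $\hat{H}_{*}$ by (\ref{orth}). Therefore
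\begin{equation}\label{moments}
\E[B_{*}^{2}]=d_{*}-\xi^{2}a_{*}=a_{*}\xi(1-\xi),\qquad
\E[Z_{*}B_{*}]=-\E[B_{*}^{2}],\qquad
\E[Z_{*}^{2}]=a_{*}(1-\xi).
\end{equation}
By (\ref{series}) and (\ref{Hhat}),
$Z=-\Lambda L(\bar{S},\Lambda)^{-1}B+((1-\bar{S})n)\sqrt{\Lambda}\,\Omega$.
Thus $Z$ vanishes on $\{\Lambda=0\}$, and
\begin{equation}\label{Zrec}
\alpha(\bar{S})Z=-\Lambda\beta(\bar{S})Z-\Lambda B
+((1-\bar{S})\one)\sqrt{\Lambda}\,\Omega.
\end{equation}

For each $\epsilon>0$, the products $\bar{\xi}_{t-\tau}^{(t-1)}$ are
$O((\xi+\epsilon)^{\tau})$ uniformly in $t$. Dominated convergence in
(\ref{action}) therefore gives
\begin{equation}\label{DCT}
(F(\bar{S})v)_{t}\to F(\xi)v_{*}\qquad
\text{if $v_{t}\to v_{*}$ and $F$ has radius of convergence greater than $\xi$.}
\end{equation}
This applies to $\beta$, and $\beta(\xi)=\xi$. Likewise,
\begin{equation}\label{alphalim}
(\alpha(\bar{S})Z)_{t}\to\alpha_{*}Z_{*}\qquad
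\text{for a real constant $\alpha_{*}$.}
\end{equation}
This is immediate from (\ref{DCT}) if $G$ converges beyond $\xi$. The argument
in~\cite{ISIT} takes such convergence for granted when it expands $G$ at $\xi$,
and Appendix~\ref{appB} proves (\ref{alphalim}) without it. With
$L_{*}=\alpha_{*}+\xi\Lambda$, the limit of (\ref{Zrec}) is
\begin{equation}
L_{*}Z_{*}=-\Lambda B_{*}+(1-\xi)\sqrt{\Lambda}\,\Omega.
\end{equation}
On $\{\Lambda>0\}$ the right-hand side is almost surely nonzero, so we may
divide by $L_{*}$. The last two equations of (\ref{moments}) become
\begin{equation}
\E\left[\frac{\Lambda}{L_{*}}\right]=1,\qquad
\E\left[\frac{\Lambda\{a_{*}\xi\Lambda+(1-\xi)\sigma^{2}\}}{L_{*}^{2}}\right]
=a_{*},
\end{equation}
where the integrands are zero on $\{\Lambda=0\}$. Subtracting $a_{*}$ times the
first from the second leaves
$\{(1-\xi)\sigma^{2}-a_{*}\alpha_{*}\}\,\E[\Lambda/L_{*}^{2}]=0$. Hence
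$\alpha_{*}=(1-\xi)\sigma^{2}/a_{*}>0$.

For $\kappa=\xi/\alpha_{*}$ we get $\eta(\kappa)=\E[\alpha_{*}/L_{*}]=1-\xi$
and $\kappa\eta(\kappa)=d_{*}/\sigma^{2}$. Now (\ref{Rtr}) gives
$\mathcal{R}(-d_{*}/\sigma^{2})=\alpha_{*}/(1-\xi)=\sigma^{2}/a_{*}$.
\end{IEEEproof}

The further hypothesis $1+(\xi-1)\Theta'(\xi)\neq0$
of~\cite[Theorem~3]{ISIT} was not used. As observed there, (\ref{FP}) is the
system that characterizes the Bayes-optimal performance~\cite{TUK,BMMK}. A
convergent CAMP therefore attains that performance when the solution is unique.

\appendices
\section{Outlying Eigenvalues and Irregular Derivatives}\label{appA}
We justify the two steps marked $(\dagger)$ in case~(b) of
Assumption~\ref{as2}.

\emph{Non-degeneracy.} Suppose that $B_{t}$ is not in the span of
$B_{<t}=(B_{0},\ldots,B_{t-1})$, as is true for $t=0$. The variable
$\hat{H}_{t}$ equals $(1-\Lambda)B_{t}$ plus a function of
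$(\Lambda,\Omega,B_{<t})$, so it is not in the span of $\hat{H}_{<t}$. Thus
$H_{t}$ has a distance $\rho_{t}>0$ from the span of $H_{<t}$. As $f_{t}$ is
not affine, $\tilde{D}_{t+1}$ is not a function of $(X,H_{<t})$. Hence
$B_{t+1}$ is not in the span of $B_{<t+1}$, and $\rho_{t}>0$ for all $t$. In
the proof of Theorem~\ref{th1}, $H_{<t}$ then spans the same space as
$\Psi_{<t}$. So $\ip{\bv{v}_{t},\bv{h}_{t}}\to\rho_{t}$ once
$\bv{h}_{t}\approx[H_{t}]$ is known.

\emph{First step.} Call $\bv{a}$ tame if $\|\bv{\lambda}^{k}\bv{a}\|$ stays
bounded for every $k$. The vectors $\bv{\phi}_{\tau}$ and
$\sqrt{\bv{\lambda}}\,\bv{\omega}$ are tame. Suppose that
$\hat{\bv{u}}_{\tau}$ and $\hat{\bv{v}}_{\tau}$ are tame for $\tau<t$. Then
$\hat{\bv{u}}_{t}$ is tame, by the counterpart of (\ref{complete}) for
$\bv{\phi}_{t}$. Hence so are $\bv{b}_{0},\ldots,\bv{b}_{t}$ and
$\hat{\bv{h}}_{t}$. Applying
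$\|\bv{\lambda}^{k}\bv{a}\|^{2}\leq\|\bv{a}\|\,\|\bv{\lambda}^{2k}\bv{a}\|$ to
$\bv{a}=\bv{b}_{\tau}-[B_{\tau}]$ in (\ref{error}) gives
$\hat{\bv{h}}_{t}\approx[\hat{H}_{t}]$. Finally $\hat{\bv{v}}_{t}$ is tame,
because it is a bounded combination of tame vectors divided by
$\ip{\bv{v}_{t},\bv{h}_{t}}\to\rho_{t}>0$.

\emph{Second step.} Fix a rational $\gamma\in(0,1/2)$, and let
$m=\lceil\gamma N\rceil$ and $k=2t+1$. By Lusin's theorem, $f_{t}'$ agrees with
a continuous function having the same bound, outside a Borel set $O$ of
measure $|O|\leq\gamma\rho_{t}/12$.

Condition on everything revealed before $\bv{v}_{t}$ in Lemma~\ref{lem}. Then
$\bv{x}+\bv{h}_{t}$ is a known vector plus $\rho\bv{v}_{t}$, where
$\rho=\ip{\bv{v}_{t},\bv{h}_{t}}$ is also known. The vector $\bv{v}_{t}$ is
uniform on the sphere of Euclidean radius $\sqrt{N}$ in the range of an
orthogonal projector $\bv{\Pi}$ of rank $N-k$. Call $i$ good if
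$1-\Pi_{ii}\leq1/(2m)$. At most $2km$ indices are not good.

For a set $I$ of $m$ good indices, we have $\bv{\Pi}_{II}\succeq\bv{I}/2$ by a
trace bound. The restriction of $\bv{v}_{t}$ to $I$ is distributed as
$\bv{\Pi}_{II}^{1/2}$ times $m$ coordinates of a uniform point on the sphere of
radius $\sqrt{N}$ in $\mathbb{R}^{N-k}$. For large $N$, its density is
therefore at most
\begin{equation}
\frac{2^{m/2}\,\Gamma((N-k)/2)}{(\pi N)^{m/2}\,\Gamma((N-k-m)/2)}
\leq\pi^{-m/2}\leq1.
\end{equation}
If $\rho\geq\rho_{t}/2$, the probability that some $m$ good entries of
$\bv{x}+\bv{h}_{t}$ lie in $O$ is thus at most
$\binom{N}{m}(\gamma/6)^{m}\leq2^{-m}$, which is summable in $N$. Hence, almost
surely, for all large $N$ with $\rho\geq\rho_{t}/2$, at most $(2k+1)m$ entries
lie in $O$.

Include these countably many events when fixing the sample point in the proof
of Theorem~\ref{th1}. Weak convergence handles the continuous function, and
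$\Pr(X+H_{t}\in O)\leq|O|/\sigma$ by (\ref{positive}). It follows that
$\limsup|\xi_{t}-\bar{\xi}_{t}|$ is at most a constant times $\gamma$. Let
$\gamma\to0$.

\section{The Limit (\ref{alphalim}) Without Summability of $G$}\label{appB}
We show that $\alpha$ continues analytically along the real axis through $\xi$,
and then apply Euler summation~\cite{Hardy}. For a bounded sequence $v$, the
series
\begin{equation}
\mathcal{T}v(s)=\sum_{t\geq0}\frac{v_{t}s^{t}}{\bar{\xi}_{0}^{(t-1)}}
\end{equation}
converges for $|s|<\xi$. As formal series,
$\mathcal{T}(F(\bar{S})v)=F\,\mathcal{T}v$.

\emph{An analytic branch at $\xi$.} Since $\E[\Lambda n_{t}]=1$, we have
$\E[Z_{*}\sqrt{\Lambda}\,\Omega]=\sigma^{2}(1-\xi)\neq0$. So $Z_{*}$ is not a
multiple of $B_{*}1_{\{\Lambda>0\}}$. The strict Cauchy--Schwarz inequality for
these two variables, together with (\ref{moments}), gives
$\xi<\Pr(\Lambda>0)$. Consequently $\E[\Lambda/(c+\xi\Lambda)]=1$ has a root
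$c>0$. By the implicit function theorem,
\begin{equation}\label{branch}
\E\left[\frac{\Lambda}{c(s)+\beta(s)\Lambda}\right]=1
\end{equation}
has an analytic solution $c(s)$ near $s=\xi$ that is positive for real $s$.

\emph{Identification with $\alpha$.} By (\ref{positive}),
$\E[\Lambda|n_{t}|]$ is bounded in $t$. Thus $\mathcal{T}n$ converges in
$|s|<\xi$, both in this weighted mean and almost surely on $\{\Lambda>0\}$. We
have $L\,\mathcal{T}n=\mathcal{T}\one$ and
$\E[\Lambda\,\mathcal{T}n]=\mathcal{T}\one$, whence
\begin{equation}
\alpha\,\mathcal{T}\one=\mathcal{T}\one-\beta\,\E[\Lambda^{2}\,\mathcal{T}n].
\end{equation}
As $\mathcal{T}\one>0$ on $[0,\xi)$, the series $\alpha$ continues analytically
along this interval, and the identities remain valid there. Almost surely on
$\{\Lambda>0\}$, $L$ therefore has no zero in $[0,\xi)$, and it stays positive
because $L(0,\Lambda)=1$. Moreover $\E[\Lambda/L]=1$ on this interval. The
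left-hand side of (\ref{branch}) is strictly decreasing in $c$ as long as the
denominator is positive. Hence $\alpha(s)=c(s)$ for real $s<\xi$ near $\xi$.

\emph{Euler summation.} Take $s_{0}=\xi-\epsilon>0$, with $\epsilon$ so small
that $\alpha=c$ near $s_{0}$ and the Taylor series of $c$ at $s_{0}$ has radius
greater than $\epsilon$. Let $A_{k}>0$ be the Taylor coefficients of
$\mathcal{T}\one$ at $s_{0}$, and write those of $\mathcal{T}v$ as
$A_{k}v_{k}^{\sharp}$. Each $v_{k}^{\sharp}$ is an average of
$\{v_{t}:t\geq k\}$ with positive weights. So $v^{\sharp}$ has the same limit as
$v$ whenever $v$ converges. Taking $v=\bar{S}\one$ gives
$s_{0}+A_{k-1}/A_{k}\to\xi$, that is, $A_{k-1}/A_{k}\to\epsilon$.

Let $S^{\sharp}$ be the shift with weights $A_{k}/A_{k+1}$. The sequence
$Z'=\alpha(\bar{S})Z$ converges in $L^{2}$, because the right-hand side of
(\ref{Zrec}) does. Near $s_{0}$ we have $\mathcal{T}Z'=c\,\mathcal{T}Z$, and
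comparing Taylor coefficients gives
$(Z')^{\sharp}=c(s_{0}+S^{\sharp})Z^{\sharp}$. Applying (\ref{DCT}) to
$S^{\sharp}$, with $\epsilon$ in place of $\xi$, yields $Z'_{*}=c(\xi)Z_{*}$.
This is (\ref{alphalim}).

\end{document}
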